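\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\ensuremath{\mathcal C}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}

\begin{document}

\title[Bogomolov--Sommese vanishing via Wronskians]{Bogomolov--Sommese vanishing \\ on log canonical pairs via Wronskians}
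\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a projective log canonical pair. By a theorem of Graf, a rank one reflexive sheaf of logarithmic $p$-forms on $(X,D)$ has Kodaira--Iitaka dimension at most $p$, even if it is not $\Q$-Cartier. We give a short proof of this theorem, in its general form for Campana's orbifolds.

The proof relies only on resolution of singularities and on the classical theorem for simple normal crossing pairs. It uses neither the minimal model program nor the extension theorem of Greb--Kebekus--Kov\'acs--Peternell, whose logarithmic version is recovered along the way. The new ingredient is an estimate for Wronskians along a foliation by curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main result}

\subsection{Motivation}

On a projective manifold, the positivity of a line bundle of differential forms is limited by the degree of the forms.

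\begin{thm}[Classical Bogomolov--Sommese vanishing, see \cite{Bog79}, \cite{SS85}, {\cite[Cor.~6.9]{EV92}}] \label{thm:classical}
Suppose that $Y$ is a smooth complex projective variety and that $\Gamma \subset Y$ is a reduced simple normal crossing (snc) divisor. If a line bundle $\sL$ admits a nonzero map to $\Omega_Y^p(\log \Gamma)$, then $\kappa(\sL) \le p$.
\end{thm}

In classification theory one has to allow singularities, and the rank one sheaves of forms that occur there need not have any invertible reflexive power. Our aim is to deduce the corresponding singular statement directly from Theorem~\ref{thm:classical}.

\subsection*{Generalizations}

After a result in dimension at most three by Greb, Kebekus and Kov\'acs \cite{GKK10}, the case of $\Q$-Cartier sheaves on log canonical pairs was settled by Greb, Kebekus, Kov\'acs and Peternell \cite[Thm.~7.2]{GKKP11}, as an application of their extension theorem for reflexive forms. Orbifold versions on $\Q$-factorial varieties appear in \cite[Prop.~7.1]{JK11} and \cite[Thm.~7.3]{GKKP11}.

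Graf \cite{Gra15} removed the $\Q$-Cartier hypothesis. His proof uses the extension theorem, the $\Q$-factorial case, and the existence of minimal dlt models, which rests on \cite{BCHM10}. It also develops adjunction, residues and relative differentials for symmetric orbifold forms on dlt pairs. We know of no other proof of his theorem.

The extension problem has been revisited several times since. Kebekus and Schnell \cite{KS21} treated it with mixed Hodge modules, and Graf \cite[Sec.~9]{Gra21a} derived logarithmic extension from residue and vanishing theorems on dlt pairs. Adapted $1$-forms on klt and dlt orbifolds are treated in \cite{Nun24} and \cite[Thm.~1.6]{KRT26}. The work closest to ours in method is \cite{Gra21b}, where Graf uses Theorem~\ref{thm:classical} on a resolution to extend $p$-forms with logarithmic poles when the singular locus has codimension at least $p+2$.

\subsection{Main result}

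We give a new proof of Graf's theorem in its full generality. The terminology concerning \CC-pairs is explained in Section~\ref{sec:C}.

\begin{thm}[Vanishing on log canonical \CC-pairs, {\cite[Thm.~1.2]{Gra15}}] \label{thm:main}
Suppose that $(X,D)$ is a complex projective \CC-pair, and that $(X,D')$ is log canonical for some $\R$-divisor $D' \ge D$. Then every Weil divisorial subsheaf $\sA \subset \Sym_\CC^{[1]} \Omega_X^p(\log D)$ satisfies $\kappa_\CC(\sA) \le p$.
\end{thm}

Since $\kappa \le \kappa_\CC$, the case of a reduced orbifold boundary gives the following.

\begin{cor}[Vanishing on log canonical pairs]
On a complex projective log canonical pair $(X,D)$, every Weil divisorial subsheaf $\sA$ of $\Omega_X^{[p]}(\log \lfloor D \rfloor)$ satisfies $\kappa(\sA) \le p$. \qed
\end{cor}

Apart from textbook facts, the proof uses only Hironaka's resolution theorem and Theorem~\ref{thm:classical}.

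\subsection{Outline of the proof}

Let $\omega$ be a rational $p$-form spanning $\sA$ at the generic point. The sections that compute $\kappa_\CC(\sA)$ have the form $s = g\omega^m$, with $g$ a rational function. On a log resolution $(Y,\Gamma)$, the form $\omega$ spans a saturated line bundle $\sL \subset \Omega_Y^p(\log \Gamma)$. By Theorem~\ref{thm:classical}, it is enough to show that $s$ has no poles as a section of $\sL^m$. This is a local question on $X$.

\subsubsection{A simple setting}

Suppose that $X$ is an affine surface, that $D'=0$ and $p=1$, and that the canonical sheaf has a generator $\mu$. If $s$ has poles, then $\sL$ has positive degree on some exceptional curve $E$ along which $s$ has a pole. The residue map $\sL|_E \to \cO_E$ must then vanish. In other words, the foliation defined by $\omega$ is generically transverse to $E$. Now consider the operator
\[ \partial(g\omega^m) = \frac{\dif g \wedge \omega + m g \, \dif\omega}{\mu} \, \omega^{m-1}. \]
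It preserves regularity on the smooth locus of $X$. By transversality and log canonicity, it does not decrease the order of a pole along $E$. So $\partial^m s$ is a regular function on $X$ with a pole along $E$, which is absurd.

\subsubsection{The general case}

Two further arguments are needed.
\begin{itemize}
\item[---] To treat all $p$ and all $n = \dim X$, we use descending induction on $p$, starting from the definition of log canonicity for $p=n$. Applying Theorem~\ref{thm:classical} to the fibers of a suitable exceptional divisor $E$ leaves only the case where $p=n-1$ and $\omega$ is transverse to $E$.
\item[---] In general $\mu$ is multivalued and has fractional poles, so that iterating $\partial$ creates poles along the boundary. These cancel in the Wronskian $\det(\partial^i s_j)$. Starting from sections whose pole order per unit weight is nearly maximal, the Wronskian produces a section exceeding the supremum.
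\end{itemize}

\subsubsection{Origin of the ideas}

Comparing $\sA$ with a saturated sheaf on a birational model is the strategy of \cite{Gra15}. Claim~\ref{clm:big} is a form of the negativity lemma \cite[Prop.~4.1]{Gra15}, and we include its short proof. Combining it with residues and Theorem~\ref{thm:classical} on a resolution is the method of \cite{Gra21b}. Testing a form by differentiating it and by wedging it with K\"ahler differentials is an idea from \cite{vSS85} and \cite{KS21}. The operator $\partial$ is Bott's partial connection \cite{Bot72}, and Wronskians along foliations are a known tool, see for instance \cite{Per01} and \cite{Ete21}. Our contribution is Proposition~\ref{prp:transverse} and the reduction of the theorem to it.

\subsection{Further results}

The local statement behind Theorem~\ref{thm:main} makes no reference to orbifolds.

\begin{thm}[Extension of pure differentials, see Theorem~\ref{thm:ext}]
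Let $(X,\Delta)$ be a log canonical pair with rational coefficients, and let $(Y,\Gamma)$ be a log resolution. Let $s = g\omega^m$, where $g$ is a rational function and $\omega$ is a rational $p$-form. Suppose that at the generic point of every prime divisor $P \subset X$, the differential $s$ lies in $\Sym^m \Omega_X^p(\log P)$ and has a pole of order at most $m \cdot \mult_P \Delta$. Then $s \in H^0\bigl(Y, \Sym^m \Omega_Y^p(\log \Gamma)\bigr)$.
\end{thm}

For $m=1$, this recovers the version of the extension theorem in which logarithmic poles are allowed along every exceptional divisor \cite[Thm.~16.1]{GKKP11}.

\subsection{Outline of the paper}

Part~\ref{part:I} sets up the language of vanishing orders and expresses the orbifold condition in it. Part~\ref{part:II} contains the Wronskian estimate and the extension theorem. In Part~\ref{part:III} we deduce Theorem~\ref{thm:main} and indicate where the proof breaks down without log canonicity.

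\part{PRELIMINARIES} \label{part:I}

\section{Notation and conventions}

\subsection{Pairs and resolutions}

Varieties are irreducible and defined over $\C$. Throughout, $X$ is normal of dimension $n$, with function field $\K$. Boundaries of pairs are effective, and we follow \cite[Sec.~2.3]{KM98} for discrepancies. A \emph{Weil divisorial sheaf} is a reflexive sheaf of rank one.

By a \emph{log resolution} $(Y,\Gamma)$ of $(X,\Delta)$ we mean a projective birational morphism $\pi\colon Y \to X$ with $Y$ smooth, such that the reduced divisor $\Gamma$ formed by the exceptional prime divisors and the strict transform of $\supp \Delta$ is snc. A prime divisor \emph{over} $X$ is a prime divisor on a normal variety with a birational morphism to $X$.

The following standard observation disposes of real coefficients.

\begin{lem}[Rational boundaries] \label{lem:rational}
If $(X,D')$ is log canonical and $D \le D'$ is an effective $\Q$-divisor, then $(X,\Delta)$ is log canonical for some $\Q$-divisor $\Delta \ge D$.
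\end{lem}

\begin{proof}
Write $K_X + D' = \sum_{i=1}^k r_i C_i$ with $C_i$ Cartier and $r_i \in \R$. For $x \in \R^k$, put $\Delta(x) = \sum x_i C_i - K_X$. These divisors are supported in one fixed reduced divisor, so log canonicity of all the $(X,\Delta(x))$ can be tested on a single resolution. The conditions that $\Delta(x) \ge D$ and that $(X,\Delta(x))$ be log canonical therefore amount to finitely many affine linear inequalities in $x$ with rational coefficients. They have the real solution $(r_i)$, hence also a rational solution.
\end{proof}

\subsection{Two orders of vanishing} \label{subsec:orders}

Write $\Omega_\K^p$ for the $\K$-vector space of rational $p$-forms. Let $P$ be a prime divisor over $X$, with local ring $\cO_P$. \emph{Coordinates at $P$} consist of a uniformizer $t$ and elements $y_2, \dots, y_n \in \cO_P$ that restrict to a transcendence basis of $\C(P)$. The frames
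\[ \dif t, \dif y_2, \dots, \dif y_n \qquad \text{and} \qquad \frac{\dif t}{t}, \dif y_2, \dots, \dif y_n \]
generate the regular and the logarithmic $1$-forms at the generic point of $P$. Each induces a basis of $\Sym^m \Omega_\K^p$. For $s \in \Sym^m \Omega_\K^p$, let $\ord_P(s)$ be the least vanishing order of a coefficient of $s$ in the first basis, and let $v_P(s)$ be the same for the second basis. Both are independent of the coordinates, and both equal $+\infty$ for $s=0$. For $g \in \K$ and $0 \ne \omega \in \Omega_\K^p$ we have
\begin{equation} \label{eqn:additive}
\begin{aligned}
\ord_P(g\omega^m) &= \ord_P(g) + m \ord_P(\omega), \\
v_P(g\omega^m) &= \ord_P(g) + m \, v_P(\omega),
\end{aligned}
\end{equation}
because a symmetric algebra over $\C(P)$ has no zero divisors. Comparing the frames gives
\begin{equation} \label{eqn:compare}
v_P(\omega) - \ord_P(\omega) \in \{0,1\}, \quad \text{with value $1$ if $p=n$.}
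\end{equation}
Both orders are superadditive under wedge products, and $v_P(\dif g) \ge \ord_P(g)$.

\subsection{Pure differentials} \label{subsec:pure}

We only need symmetric differentials of a special shape.

\begin{dfn}[Pure and admissible differentials]
A \emph{pure $p$-differential of weight $m \ge 0$} is an element $s = g\omega^m \in \Sym^m \Omega_\K^p$, where $g \in \K$ and $\omega \in \Omega_\K^p$. It is \emph{admissible} for the pair $(X,\Delta)$ if every prime divisor $P \subset X$ satisfies
\begin{equation} \label{eqn:adm}
v_P(s) \ge 0 \quad \text{and} \quad \ord_P(s) \ge -m \cdot \mult_P \Delta.
\end{equation}
\end{dfn}

For fixed $\omega$, products of admissible differentials are admissible by~\eqref{eqn:additive}. Those of weight zero are the regular functions on $X$. Admissibility persists when $\Delta$ is increased or $X$ is replaced by an open subset.

Given $\omega \ne 0$ and a log resolution $(Y,\Gamma)$, set
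\[ \sL_\omega := \K\omega \cap \Omega_Y^p(\log \Gamma). \]
This is a saturated rank one subsheaf of a vector bundle on a smooth variety, hence a line bundle \cite[Props.~1.1 and 1.9]{Har80}. A nonzero $s = g\omega^m$ is a rational section of $\sL_\omega^m$. Its order as such along a prime divisor $P \subset Y$ is $v_P(s)$ if $P \subset \Gamma$, and $\ord_P(s)$ otherwise.

\section{\texorpdfstring{Admissibility of \CC-differentials}{Admissibility of C-differentials}} \label{sec:C}

We recall the notions of \cite{Cam04} in the form given in \cite[Secs.~2--4]{JK11}. A pair $(X,D)$ is a \emph{\CC-pair} if each component $P$ of $D$ has coefficient $1 - 1/\nu_P$ with $\nu_P \in \{2, 3, \dots, \infty\}$. A surjective equidimensional morphism from a normal variety is \emph{adapted} if, whenever $\nu_P < \infty$, each component of the pullback of $P$ that dominates $P$ has multiplicity $\nu_P$.

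\begin{dfn}[\CC-differentials and $\kappa_\CC$]
An element of $\Sym^m \Omega_\K^p$ is a section of $\Sym_\CC^{[m]} \Omega_X^p(\log D)$ over $U \subset X$ if its pullback under every adapted morphism onto an open subset of $U$ is regular in codimension one, except for logarithmic poles over $\lfloor D \rfloor$.

For a Weil divisorial subsheaf $\sA \subset \Sym_\CC^{[1]} \Omega_X^p(\log D)$, let $\Sym_\CC^{[m]} \sA$ be the saturation of its $m$-th power in $\Sym_\CC^{[m]} \Omega_X^p(\log D)$. Then $\kappa_\CC(\sA)$ is the largest dimension of the image of the rational map given by $H^0(X, \Sym_\CC^{[m]} \sA)$, for $m \ge 1$. It is $-\infty$ if all these spaces vanish.
\end{dfn}

The next lemma is all we need about these sheaves. It is the usual calculation in coordinates, cf.~\cite[Computations 3.8 and 3.9]{JK11}.

\begin{lem}[Pure \CC-differentials are admissible] \label{lem:C}
Every pure global section $s$ of $\Sym_\CC^{[m]} \Omega_X^p(\log D)$ is admissible for $(X,D)$.
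\end{lem}

\begin{proof}
Fix a prime divisor $P \subset X$ and coordinates at $P$, and put $c = \mult_P D$. Expand $s = \sum a_\phi \phi$, where each $\phi$ is a product of $m$ wedge monomials in $\dif t, \dif y_2, \dots, \dif y_n$. If exactly $j$ of the factors of $\phi$ contain $\dif t$, then $\ord_P(\phi) = 0$ and $v_P(\phi) = j$. So it suffices to show that $\ord_P(a_\phi) \ge -jc$.

For $c=0$ or $c=1$, this says that $s$ is regular or logarithmic along $P$, respectively, which holds by definition. For $c = 1 - 1/\nu$ with $1 < \nu < \infty$, the cover $t = x^\nu$ is adapted near the generic point of $P$. Regularity of the pullback of $s$ gives $\nu \ord_P(a_\phi) + j(\nu - 1) \ge 0$, as required.
\end{proof}

\part{PURE DIFFERENTIALS ON LOG CANONICAL PAIRS} \label{part:II}

\section{A Wronskian estimate for transverse divisors} \label{sec:wronskian}

\subsection{Statement of result}

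In this section we work in the following local situation.

\begin{setting} \label{set:local}
The variety $X$ is affine, $(X,\Delta)$ is log canonical, and $\ell(K_X + \Delta)$ is a principal divisor for some integer $\ell \ge 1$. Thus we may fix $\theta \in \Sym^\ell \Omega_\K^n$ with $\ord_P(\theta) = -\ell \mult_P \Delta$ for all prime divisors $P \subset X$. For every prime divisor $E$ over $X$, the definition of the discrepancy gives
\begin{equation} \label{eqn:lc}
v_E(\theta) = \ell \bigl( a(E,X,\Delta) + 1 \bigr) \ge 0.
\end{equation}
\end{setting}

\begin{dfn}[Transversality]
A nonzero form $\omega \in \Omega_\K^{n-1}$ is \emph{transverse} to a prime divisor $E$ over $X$ if some multiple of $\omega$ by a rational function is regular at the generic point of $E$ and restricts to a nonzero $(n-1)$-form on $E$.
\end{dfn}

\begin{prp}[No poles along transverse divisors] \label{prp:transverse}
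In Setting~\ref{set:local}, let $\omega \in \Omega_\K^{n-1}$ be transverse to a prime divisor $E$ over $X$. Then $v_E(s) \ge 0$ for every admissible $s = g\omega^m$.
\end{prp}

\subsection{Construction of the Wronskian}

Consider the graded ring of Laurent polynomials $R = \bigoplus_{m \in \Z} \K\omega^m$. It depends only on the line $\K\omega$. For a nonzero $\mu \in \Omega_\K^n$, the formula
\[ \partial_\mu(g\omega^m) := \frac{\dif g \wedge \omega + m g \, \dif\omega}{\mu} \, \omega^{m-1} \]
defines a derivation of $R$ that lowers weights by one. It does not depend on the generator $\omega$ of the line, since for $u \in \K^*$ we have
\[ \dif(gu^m) \wedge \omega + m g u^m \, \dif\omega = u^{m-1} \bigl( \dif g \wedge u\omega + m g \, \dif(u\omega) \bigr). \]

Let $s_0, \dots, s_N \in R$ be nonzero and homogeneous, of weights $m_0, \dots, m_N \ge 0$. Put $M = N(N+1)/2$, and assume that $\sum m_j \ge M$. The determinant
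\[ W_\mu := \det \bigl( \partial_\mu^i s_j \bigr)_{0 \le i, j \le N} \]
is homogeneous of weight $\sum m_j - M$. For $u \in \K^*$ we have $\partial_{u\mu} = u^{-1} \partial_\mu$. Hence $\partial_{u\mu}^i$ is $u^{-i} \partial_\mu^i$ plus an $R$-linear combination of lower powers of $\partial_\mu$, and row operations give $W_{u\mu} = u^{-M} W_\mu$. It follows that
\[ W := (\mu^\ell / \theta)^M \cdot W_\mu^\ell \]
is independent of $\mu$. It is a pure differential of weight $\ell(\sum m_j - M)$. When we study $W$ along a divisor, we are therefore free to rescale both $\omega$ and $\mu$.

\begin{lem}[Orders of the Wronskian] \label{lem:W}
With this notation, the following holds.
\begin{enumerate}
\item\label{itm:W1} If all the $s_j$ are admissible, then so is $W$.
\item\label{itm:W2} If $\omega$ is transverse to $E$ and the integers $v_E(s_j)$ are pairwise distinct, then $W \ne 0$ and $v_E(W) \le \ell \sum v_E(s_j)$.
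\end{enumerate}
\end{lem}

\begin{proof}
(\ref{itm:W1}) Fix a prime divisor $P \subset X$, and rescale so that $\ord_P(\omega) = \ord_P(\mu) = 0$. Then $v_P(\omega) \in \{0,1\}$. Put
\[ c = \mult_P \Delta \quad \text{and} \quad e = \min \{ c, v_P(\omega) \}. \]
We call $g$ the coefficient of $g\omega^m$. For $m \ge 0$, conditions~\eqref{eqn:adm} at $P$ say exactly that the coefficient has order at least $-me$.

We claim that the coefficient of $\partial_\mu^i s_j$ has order at least $-m_j e$ for all $i$. Note that $\dif\omega$ is regular at $P$. If $v_P(\omega) = 0$, then $e=0$, and $\partial_\mu$ visibly preserves regularity of the coefficient. If $v_P(\omega) = 1$, then~\eqref{eqn:compare} gives
\[ \ord_P(\dif g \wedge \omega) = v_P(\dif g \wedge \omega) - 1 \ge \ord_P(g) \]
for all $g \in \K$, so $\partial_\mu$ never decreases the order of the coefficient. This proves the claim.

Since $\ord_P(\mu^\ell/\theta) = \ell c$ and $c \ge e$, the coefficient of $W$ has order at least
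\[ \ell c M - \ell e \sum m_j \ \ge \ -e \cdot \ell \Bigl( \sum m_j - M \Bigr). \]
So $W$ satisfies~\eqref{eqn:adm} at $P$.

(\ref{itm:W2}) Rescale $\omega$ to be regular at the generic point of $E$, with nonzero restriction to $E$. Take a uniformizer $t \in \cO_E$, and choose $\mu = \frac{\dif t}{t} \wedge \omega$. Then $v_E(\omega) = v_E(\mu) = 0$, and the regular $n$-forms at $E$ are the elements of $t \cO_E \cdot \mu$. For $u \in \cO_E$, the forms $\dif u \wedge \omega$ and $\dif\omega$ are regular. Hence for all $a, m \in \Z$,
\[ \partial_\mu(t^a u \, \omega^m) \in t^a (a u + t \cO_E) \, \omega^{m-1}. \]
Write $s_j = t^{a_j} u_j \omega^{m_j}$, where $a_j = v_E(s_j)$ and $u_j$ is a unit. By iteration,
\[ \partial_\mu^i s_j \in t^{a_j} (a_j^i u_j + t \cO_E) \, \omega^{m_j - i}. \]
The Vandermonde determinant $\det(a_j^i)$ is a nonzero integer, so $v_E(W_\mu) = \sum a_j$. Thus $v_E(W) = \ell \sum a_j - M v_E(\theta)$, and we conclude by~\eqref{eqn:lc}.
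\end{proof}

\subsection{Proof of Proposition \ref{prp:transverse}}

First we check that pole orders grow at most linearly with the weight. As $X$ is affine and $\ord_P(\omega) = 0$ for almost all $P \subset X$, there is a nonzero $h \in \cO(X)$ with $\ord_P(h) \ge \ord_P(\omega) + \mult_P \Delta$ for every prime divisor $P \subset X$. If $g\omega^m$ is admissible, then $g h^m$ has no poles in codimension one. It therefore lies in $\cO(X) \subset \cO_E$, and
\begin{equation} \label{eqn:linear}
-v_E(g\omega^m) \le m \bigl( \ord_E(h) - v_E(\omega) \bigr).
\end{equation}

Now suppose that $v_E$ is negative on some admissible element of $R$, say of weight~$k$. Then $k \ge 1$. For $j \ge 0$, set
\[ b_j := \max \bigl\{ -v_E(s) \;\big|\; 0 \ne s \in \K\omega^{jk} \text{ admissible} \bigr\}. \]
This is a well-defined integer by~\eqref{eqn:linear}. We have $b_0 = 0$ and $b_1 > 0$, and taking products gives $b_{i+j} \ge b_i + b_j$. In particular, the $b_j$ are strictly increasing. By Fekete's lemma on superadditive sequences and~\eqref{eqn:linear},
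\[ \lambda := \sup_{j \ge 1} \frac{b_j}{j} = \lim_{j \to \infty} \frac{b_j}{j} \quad \text{satisfies} \quad 0 < \lambda < \infty. \]

Let $N \ge 1$, and choose admissible $s_j$ of weight $jk$ with $v_E(s_j) = -b_j$, for $0 \le j \le N$. Their weights add up to $kM$, so the associated $W$ has weight $\ell(k-1)M$. By Lemma~\ref{lem:W}, its power $W^k$ is nonzero and admissible, and
\[ k\ell \sum_{j=0}^N b_j \ \le \ -v_E(W^k) \ \le \ b_{\ell(k-1)M} \ \le \ \lambda \ell (k-1) M. \]
Since $b_j/j \to \lambda$ and $M = \sum_{j=0}^N j$, we have $\frac1M \sum_{j=0}^N b_j \to \lambda$ as $N \to \infty$. Dividing by $\ell M$ and passing to the limit gives $k\lambda \le (k-1)\lambda$. This contradicts $\lambda > 0$. \qed

\section{An extension theorem for pure differentials} \label{sec:ext}

\subsection{Statement of result}

We now remove the hypotheses on the degree and on transversality from Proposition~\ref{prp:transverse}.

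\begin{thm}[Extension of pure differentials] \label{thm:ext}
Let $(X,\Delta)$ be log canonical, with $\Delta$ a $\Q$-divisor, and let $\pi\colon (Y,\Gamma) \to X$ be a log resolution. If $s = g\omega^m$ is a nonzero admissible pure $p$-differential of weight $m \ge 1$, then $s \in H^0(Y, \sL_\omega^m)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:ext}}

The proof has four steps.

\subsubsection*{Step 1: Setting up the induction}

Write $\sL = \sL_\omega$, and let $B$ be the divisor of $s$ as a rational section of $\sL^m$. By admissibility and the description of orders in Section~\ref{subsec:pure}, only exceptional divisors can have negative coefficient in $B$. So we must show that $v_E(s) \ge 0$ for all exceptional prime divisors $E \subset Y$. This is local on $X$, which justifies the following.

\begin{awlog}
The pair $(X,\Delta)$ is as in Setting~\ref{set:local}.
\end{awlog}

We use descending induction on $p$. If $p=n$, then $s^\ell/\theta^m$ is a rational function without poles on $X$. Hence $\ell \, v_E(s) \ge m \, v_E(\theta) \ge 0$ by~\eqref{eqn:lc}.

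From now on let $p \le n-1$, and assume the theorem for pure $(p+1)$-differentials. Suppose for contradiction that the pole divisor $B^-$ of $s$ is nonzero.

\subsubsection*{Step 2: Choosing an exceptional divisor}

We look for a pole along which $\sL$ is positive.

\begin{clm} \label{clm:big}
There is a component $E$ of $B^-$ such that $\sL|_G$ is big, where $G$ is a connected component of a general fiber of $E \to \pi(E)$.
\end{clm}

\begin{proof}
Let $H$ be an ample divisor on $Y$. The coherent sheaf $\pi_* \cO_Y(-H - B^-)$ has rank one, so it has a nonzero section on the affine variety $X$. This gives a divisor $F \sim -H$ with $F \ge B^-$. Let $\tau > 0$ be the least number with $B + \tau F \ge 0$. It is rational, and some component $E$ of $B^-$ has coefficient zero in $B + \tau F$. Being general, $G$ is not contained in $\supp(B + \tau F)$. Restricting
\[ B \sim_\Q \tau H + (B + \tau F) \]
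to $G$ exhibits the class of $\sL^m|_G$ as ample plus effective.
\end{proof}

\subsubsection*{Step 3: Restricting to the exceptional divisor}

Fix $E$ as in Claim~\ref{clm:big}. Rescale $\omega$, and adjust $g$, so that $v_E(\omega) = 0$. Then $\ord_E(g) < 0$.

Let $h \in \cO(X)$. Since $\dif h$ is regular, wedging with it decreases neither $\ord_P$ nor $v_P$, for any prime divisor $P \subset X$. So $g(\omega \wedge \dif h)^m$ is an admissible pure $(p+1)$-differential, possibly zero. By induction, $v_E$ is nonnegative on it. As $\ord_E(g) < 0$, we obtain
\begin{equation} \label{eqn:wedge}
v_E(\omega \wedge \dif h) > 0 \quad \text{for all } h \in \cO(X).
\end{equation}

In coordinates at $E$, write
\[ \omega = \frac{\dif t}{t} \wedge \alpha + \beta, \]
where $\alpha$ and $\beta$ are forms in $\dif y_2, \dots, \dif y_n$ with coefficients in $\cO_E$. Their restrictions to $E$ are not both zero. Because $v_E(\dif t) = 1$, inequality~\eqref{eqn:wedge} says that
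\begin{equation} \label{eqn:killed}
\alpha|_E \wedge \dif(h|_E) = 0 \quad \text{and} \quad \beta|_E \wedge \dif(h|_E) = 0 \quad \text{for all } h \in \cO(X).
\end{equation}
Put $\Gamma_E = (\Gamma - E)|_E$, and consider the residue sequence of the snc pair $(Y,\Gamma)$ along~$E$,
\[ 0 \to \Omega_E^p(\log \Gamma_E) \to \Omega_Y^p(\log \Gamma)\big|_E \to \Omega_E^{p-1}(\log \Gamma_E) \to 0. \]
The line bundle $\sL|_E$ maps to the middle term. This yields a nonzero map
\[ \rho\colon \sL|_E \to \Omega_E^q(\log \Gamma_E) \]
as follows. If $\alpha|_E \ne 0$, we take $q = p-1$ and compose with the residue, so that $\rho(\omega) = \alpha|_E$. If $\alpha|_E = 0$, then $\sL|_E$ maps into the left-hand term, and we take $q=p$, so that $\rho(\omega) = \beta|_E$.

\subsubsection*{Step 4: Restricting to the fiber, end of proof}

Let $Z = \pi(E)$ and $r = \dim Z$. Choose $h_1, \dots, h_r \in \cO(X)$ restricting to a transcendence basis of $\C(Z)$. By generic smoothness, there is a smooth dense open subset $Z^\circ \subset Z$ on which the $\dif h_i$ are a frame of $\Omega^1_{Z^\circ}$, and over which all strata of $(E,\Gamma_E)$ are smooth. On its preimage $E^\circ \subset E$, we have an exact sequence of vector bundles
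\[ 0 \to \bigoplus_{i=1}^r \cO_{E^\circ} \, \dif h_i \to \Omega^1_{E^\circ}(\log \Gamma_E) \to \Omega^1_{E^\circ/Z^\circ}(\log \Gamma_E) \to 0. \]
By linear algebra, a logarithmic $q$-form has zero wedge product with every $\dif h_i$ if and only if it is divisible by $\dif h_1 \wedge \dots \wedge \dif h_r$. Such forms make up a subbundle isomorphic to $\Omega^{q-r}_{E^\circ/Z^\circ}(\log \Gamma_E)$. By~\eqref{eqn:killed}, the map $\rho|_{E^\circ}$ takes values in this subbundle. In particular $q \ge r$, and since $G$ is general, restriction gives a nonzero map
\[ \sL|_G \to \Omega_G^{q-r}(\log \Gamma_E|_G). \]
The pair $(G, \Gamma_E|_G)$ is projective and snc. So Claim~\ref{clm:big} and Theorem~\ref{thm:classical} imply
\[ n - 1 - r = \dim G = \kappa(\sL|_G) \le q - r. \]
As $q \le p \le n-1$, this forces $q = p = n-1$. By the definition of $q$, we then have $\alpha|_E = 0$. Hence $\omega = \dif t \wedge (\alpha/t) + \beta$ is regular at the generic point of $E$, and it restricts to $\beta|_E \ne 0$. That is, $\omega$ is an $(n-1)$-form transverse to $E$. Proposition~\ref{prp:transverse} now gives $v_E(s) \ge 0$, although $E$ is a component of $B^-$. This contradiction completes the induction. \qed

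\part{PROOF OF MAIN RESULT} \label{part:III}

\section{Proof of Theorem \ref*{thm:main}}

By Lemma~\ref{lem:rational}, there is a $\Q$-divisor $\Delta \ge D$ such that $(X,\Delta)$ is log canonical. Let $(Y,\Gamma)$ be a log resolution of $(X,\Delta)$, and let $\omega \in \Omega_\K^p$ span the generic stalk of~$\sA$.

For $m \ge 1$, every global section of $\Sym_\CC^{[m]} \sA$ has the form $g\omega^m$. By Lemma~\ref{lem:C} it is admissible for $(X,D)$, and hence for $(X,\Delta)$. Theorem~\ref{thm:ext} therefore gives an inclusion
\[ H^0\bigl(X, \Sym_\CC^{[m]} \sA\bigr) \subset H^0(Y, \sL_\omega^m) \]
of subspaces of $\K\omega^m$. If the left-hand side is nonzero, the rational map it defines is the one defined by the right-hand side, followed by a linear projection. Consequently
\[ \kappa_\CC(\sA) \le \kappa(\sL_\omega) \le p, \]
where the second inequality is Theorem~\ref{thm:classical} for $\sL_\omega \subset \Omega_Y^p(\log \Gamma)$. \qed

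\section{The role of log canonicity}

Log canonicity enters the proof of Theorem~\ref{thm:ext} through inequality~\eqref{eqn:lc}, which is used for $p=n$ and in Lemma~\ref{lem:W}(\ref{itm:W2}). The second use is visible in Graf's Du Bois counterexample \cite[Sec.~11]{Gra15}. There $X$ is the cone over a surface $S$ embedded by $\ell K_S$, and $\omega$ is pulled back from a local generator of $\Omega_S^2$. Let $E = \{t=0\}$ be the exceptional divisor of the blowup of the vertex, where $t$ is the fiber coordinate corresponding to this generator. Near the vertex, the differential $t^{-1}\omega^\ell$ is admissible. It has a pole along $E$, even though $\omega$ is transverse to $E$. This is consistent with the proof above, because $\theta = t^{-1} \bigl( \frac{\dif t}{t} \wedge \omega \bigr)^\ell$ has $v_E(\theta) = -1$.

\end{document}
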